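\documentclass[10pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thma}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{defin}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\wtd}{\widetilde}

\begin{document}

\title[Unweighted Tutte embeddings and equal squares]
{Unweighted Tutte embeddings\\ and equal squares in squared rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{discrete harmonic functions, Tutte embeddings, Maxwell--Cremona correspondence, electrical networks, squared rectangles, random planar maps}
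\subjclass[2020]{Primary 05C10; Secondary 31C20, 52C20, 60C05}

\begin{abstract}
We prove the conjecture, raised in the enumeration of simple perfect squared rectangles, that for every $m$ some 3-connected disk map with unit conductances has $m$ edges along which every harmonic function has equal increments. We also show that the smallest such map has $2m+\Theta(\sqrt m)$ edges. The proof is based on an exact universality result: every triple of positive rational numbers is the response of a 3-connected planar network of unit resistors with three terminals. This result also characterizes the rational drawings that appear inside unweighted Tutte embeddings. As an application, the squared rectangle of a uniformly random 3-connected map with $n$ edges contains, with high probability, at least $(1-o(1))\log_{16}n$ congruent squares.
\end{abstract}

\maketitle

\section{Introduction and main results}
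\label{sec:intro}

\subsection{Motivation and overview of the results}
Brooks, Smith, Stone and Tutte~\cite{BSST} showed that dissections of rectangles into squares are encoded by planar networks of unit resistors. Each resistor gives a square whose side is the current through it. Two-vertex cuts produce smaller squared rectangles inside the dissection, so the basic objects of the theory are 3-connected planar maps. Tutte~\cite{Tutte-census} enumerated these maps and used the result to predict the number of simple \emph{perfect} squared rectangles, in which all squares have different sizes. The probabilistic study of squared rectangles of random maps was initiated by Addario-Berry and Leavitt~\cite{AL}.

To count perfect rectangles one has to understand when two currents coincide. A particularly strong reason for a coincidence is a piece of the map in which two edges carry the same current whatever happens outside this piece. The recent preprint~\cite{SPR}, devoted to Tutte's enumeration problem, conjectures that arbitrarily many edges can be tied together in this way~\cite[Section~5, Conjecture~2]{SPR}. We prove this conjecture in Theorem~\ref{thm:locked}, with a bound on the size of the piece that is optimal up to the constant in the second-order term.

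The difficulty comes from imposing 3-connectivity and unit conductances at the same time. Without the first requirement, a path is an example. More generally, series--parallel networks of unit resistors imitate any positive rational conductance; see~\cite{BSST,Kenyon}. Without the second requirement, one can use the theory of circular planar networks~\cite{CGV,CIM}, which describes all possible responses. In a 3-connected map, however, no edge can be replaced by a larger two-terminal network. Each replacement has to touch a third vertex, and this creates additional couplings. Approximation does not help, since the conjecture asks for exact equalities.

We show that these couplings can be controlled exactly: every positive rational three-terminal response is produced by a 3-connected network of unit resistors (Theorem~\ref{thm:tripoles}). This turns the problem into one of convex geometry. Namely, the only obstruction for a rational drawing to appear inside an unweighted Tutte embedding is the absence of a convex lift (Theorem~\ref{thm:drawings}). In particular, a large piece of the square grid can appear without any distortion. Finally, we use the sharp size bound to find logarithmically many congruent squares in a random squared rectangle (Theorem~\ref{thm:random}).

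\subsection{Tutte embeddings and convex potentials}
\label{subsec:setup}
Unless stated otherwise, graphs are finite, simple and plane. By a \emph{disk map} we mean a 3-connected plane graph. The vertices and edges of its outer face are called \emph{boundary} ones, and all the others \emph{inner} ones. Given conductances $c_e>0$, a function $h$ on vertices is \emph{$c$-harmonic} if
\[
\sum\nolimits_{v'\sim v}c_{vv'}(h(v')-h(v))=0\quad\text{at each inner vertex }v.
\]
If all conductances equal $1$, we say that $h$ is \emph{harmonic}.

We use two classical facts; see~\cite[Sections~12 and~13]{RG} for both. The first is \emph{Tutte's theorem}~\cite{Tutte-draw}. If the boundary cycle of a disk map is identified with a strictly convex polygon in $\CC$, then the $c$-harmonic extension is a straight-line embedding whose inner faces are strictly convex polygons. We call it a \emph{Tutte embedding}, and an \emph{unweighted} one if $c\equiv1$.

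The second is the \emph{Maxwell--Cremona correspondence}~\cite{Maxwell}. Consider a subdivision of a convex polygon into convex faces and a continuous function $\Phi$ that is affine on each face. View its gradient as a complex number. For an inner edge $e$ going from $w_1$ to $w_2$, define a real number $c_e$ by
\begin{equation}
\label{eq:MC}
\nabla\Phi|_{\text{left of }e}-\nabla\Phi|_{\text{right of }e}=ic_e(w_2-w_1).
\end{equation}
All $c_e$ are positive if and only if $\Phi$ is convex and is not affine across any inner edge. In this case, summing~\eqref{eq:MC} around a vertex shows that the positions of vertices form a $c$-harmonic function. Conversely, every Tutte embedding comes from such a convex \emph{potential}~$\Phi$.

\subsection{Edges with equal currents}
\begin{defin}
A family of distinct oriented edges $u_1v_1,\dots,u_mv_m$ of a disk map is \emph{locked} if
\[
h(v_1)-h(u_1)=\dots=h(v_m)-h(u_m)
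\]
for every harmonic function $h$. We denote by $n(m)$ the least number of edges of a disk map that has a locked family of size $m$, and set $n(m)=\infty$ if there is no such map.
\end{defin}

The conjecture from~\cite{SPR} asserts that $n(m)<\infty$ for all $m$. Throughout the paper, $C$ denotes an absolute constant whose value may change from line to line.

\begin{thma}
\label{thm:locked}
For every $m\ge1$,
\[
2m+2\sqrt m-3\ \le\ n(m)\ \le\ 2m+C\sqrt m.
\]
The upper bound is provided by a disk map with three boundary vertices.
\end{thma}

Thus, asymptotically one half of the edges of a disk map can be forced to carry the same current, and no larger proportion is possible.

\subsection{Universality of unit conductances}
The building blocks of our constructions are the following networks.

\begin{defin}
\label{def:tripole}
A \emph{tripole} is a graph drawn in a closed disc, which meets the boundary circle only at three vertices $a,b,c$, called \emph{terminals}, and has the following properties. The terminals are pairwise non-adjacent, there is at least one other (\emph{inner}) vertex, and each inner vertex is joined to $a$, $b$ and $c$ by three paths that share only their starting point. A tripole is \emph{robust} if its terminals stay in one connected component after the removal of any single inner vertex.
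\end{defin}

Adding the edges $ab,bc,ca$ to a tripole gives a disk map. Fix the values of $h$ at the terminals and minimize $\sum_{uv}(h(u)-h(v))^2$, where the sum is over the edges of the tripole. The minimum has the form
\[
r_{ab}(h(a)-h(b))^2+r_{bc}(h(b)-h(c))^2+r_{ca}(h(c)-h(a))^2,
\]
and we call $(r_{ab},r_{bc},r_{ca})$ the \emph{response} of the tripole. These three numbers are rational. They are positive because any two terminals are joined by a path through inner vertices. It turns out that there are no other restrictions.

\begin{thma}
\label{thm:tripoles}
Every triple in $\QQ_{>0}^3$ is the response of a robust tripole.
\end{thma}

Corollary~\ref{cor:k-terminals} extends this to any number of terminals. Our next result is a geometric form of Theorem~\ref{thm:tripoles}. By the \emph{subdivision} of a convex piecewise affine function we mean the polygonal complex formed by its maximal domains of linearity.

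\begin{thma}
\label{thm:drawings}
Let $T$ be a triangle with rational corners. Let $D$ be a plane straight-line graph each vertex of which is either a corner of $T$ or a rational interior point of $T$. The following conditions are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $D$ is a subgraph of an unweighted Tutte embedding of a disk map whose boundary vertices are the corners of $T$.
\item The same holds for a Tutte embedding with some positive real conductances.
\item There is a convex piecewise affine function on $T$ whose subdivision has no vertices on $\partial T$ except the corners and contains $D$ as a subgraph of its $1$-skeleton.
\end{enumerate}
\end{thma}

Here the vertices of $D$ keep their exact positions, and the edges of $D$ are not subdivided.

\subsection{Congruent squares in random squared rectangles}
Let $M$ be a rooted 3-connected planar map with root edge $ab$. Let $h$ be the function on its vertices that is harmonic outside $\{a,b\}$ and satisfies $h(a)=0$, $h(b)=1$. The squared rectangle of $M$ contains one square of side $|h(u)-h(v)|$ for each non-root edge $uv$ with $h(u)\ne h(v)$; see~\cite{BSST}. Denote by $\mu(M)$ the largest number of pairwise congruent squares in it, so that the rectangle is perfect if and only if $\mu(M)=1$.

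\begin{thma}
\label{thm:random}
Let $M_n$ be a uniformly random rooted 3-connected planar map with $n\ge8$ edges. For every $m\ge 1$,
\[
\PP[\,\mu(M_n)<m\,]\ \le\ Cn^{-1}\,4^{\,2m+C\sqrt m}.
\]
In particular, $\mu(M_n)\ge\log_{16}n-C\sqrt{\log n}$ with probability tending to $1$ as $n\to\infty$.
\end{thma}

\begin{rem}
We do not prove an upper bound on $\mu(M_n)$, and we do not know whether $\log n$ is its true order.
\end{rem}

\subsection{Organization of the paper}
Theorem~\ref{thm:tripoles} is proved in Section~\ref{sec:tripoles}. In Section~\ref{sec:substitution} we insert tripoles into weighted maps and deduce Theorem~\ref{thm:drawings}. Section~\ref{sec:locked} contains the proof of Theorem~\ref{thm:locked}, and Section~\ref{sec:random} that of Theorem~\ref{thm:random}.

\section{Tripoles with prescribed response: proof of Theorem~\ref{thm:tripoles}}
\label{sec:tripoles}

The proof has three steps. An explicit construction gives all triples of large integers. Planar duality turns them into very small triples with arbitrarily divisible denominators. Finally, two of these small triples are used as building blocks for all the remaining ones. Since tripoles can be rotated and reflected, the order of the entries of a response does not matter.

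\subsection{Two operations on tripoles}
By a \emph{fan} from a vertex $v$ to three other vertices we mean three paths from $v$ to these vertices that share only $v$. By Menger's theorem, $v$ has a fan to the terminals if and only if, after the removal of any two vertices other than $v$, it is still connected to a remaining terminal. This gives the following \emph{transitivity}: if $v$ has a fan to three vertices, each of which is a terminal or has a fan to the terminals, then $v$ has a fan to the terminals.

Split a triangle $abc$ into three triangles by a new vertex $o$, and draw tripoles $P,Q,R$ in the triangles $abo$, $bco$, $cao$, respectively. We denote their union by $[P,Q,R]$. The sides of the triangles are not edges of this graph. We write $P_{ab},P_{bo},P_{ao}$ for the entries of the response of $P$, and similarly for $Q$ and $R$.

\begin{lemma}[gluing]
\label{lem:gluing}
The graph $[P,Q,R]$ is a robust tripole, and its terminals $a,b,c$ have degree at least two. Put
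\[
w_a=P_{ao}+R_{ao},\quad w_b=P_{bo}+Q_{bo},\quad w_c=Q_{co}+R_{co},\quad w=w_a+w_b+w_c.
\]
Then the response of $[P,Q,R]$ is
\begin{equation}
\label{eq:gluing}
\Big(P_{ab}+\frac{w_aw_b}{w},\ \ Q_{bc}+\frac{w_bw_c}{w},\ \ R_{ca}+\frac{w_cw_a}{w}\Big).
\end{equation}
\end{lemma}

\begin{proof}
The vertex $o$ is joined to $a$ through inner vertices of $P$, to $b$ through inner vertices of $Q$, and to $c$ through inner vertices of $R$. The other inner vertices have fans by transitivity. Each terminal belongs to two of the three tripoles and so has degree at least two.

If $o$ is removed, then $P$ still joins $a$ to $b$, and $Q$ still joins $b$ to $c$. If an inner vertex of one of the three tripoles is removed, then the other two connect all the terminals. Hence $[P,Q,R]$ is robust.

To get~\eqref{eq:gluing}, first minimize the energy over the inner vertices of $P,Q,R$, and then over the value at $o$. The second step is the star--triangle transformation.
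\end{proof}

\begin{lemma}[duality]
\label{lem:duality}
Suppose that $r=(r_1,r_2,r_3)$ is the response of a tripole whose terminals have degree at least two. Then $(r_1r_2+r_2r_3+r_3r_1)^{-1}r$ is also the response of a tripole.
\end{lemma}

\begin{proof}
Let $P$ be the given tripole and let $\overline P$ be the disk map obtained by adding the edges $ab,bc,ca$. The dual of $\overline P$ is simple and 3-connected, and its vertex $f_\infty$ corresponding to the outer face has degree three. Remove $f_\infty$, declare its neighbors $f_{ab},f_{bc},f_{ca}$ to be terminals, and call the resulting graph~$P^*$.

Every inner vertex of $P^*$ has a fan to the terminals, since in the dual of $\overline P$ it is joined to $f_\infty$ by three internally disjoint paths. Recall that two faces of a 3-connected plane graph either are disjoint or meet in a single vertex or a single edge. The vertex $a$ has degree at least four in $\overline P$, and $f_{ab},f_\infty,f_{ca}$ are consecutive faces around it. Therefore $f_{ab}$ and $f_{ca}$ meet only at $a$, so they are not adjacent in $P^*$. The same holds for the other pairs of terminals. The face $f_{bc}$ does not contain $a$, so a fourth face at $a$ is an inner vertex of $P^*$. Thus $P^*$ is a tripole.

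Let $h$ be harmonic at the inner vertices of $P$. Its conjugate $h^*$, whose increments along dual edges equal the increments of $h$, is harmonic at the inner vertices of $P^*$ and has the same energy as $h$. The differences between the values of $h^*$ at the terminals are the total currents of $h$ at $a,b,c$. The same statements hold for the triangle with conductances $r_1,r_2,r_3$ and its dual, the star with conductances $r_1^{-1},r_2^{-1},r_3^{-1}$. For given values at $a,b,c$, this triangle has the same energy and the same total currents as $P$, and every triple of currents with zero sum occurs. Hence $P^*$ has the same response as the star. Its entries are
\[
\frac{r_i^{-1}r_j^{-1}}{r_1^{-1}+r_2^{-1}+r_3^{-1}}=\frac{r_k}{r_1r_2+r_2r_3+r_3r_1},\qquad\{i,j,k\}=\{1,2,3\}.\qedhere
\]
\end{proof}

\subsection{Large integer responses}
We now build tripoles in which one entry of the response grows while the other two stay fixed. They have a mirror symmetry, so that even and odd potentials can be treated separately; this is the classical bisection method for symmetric circuits~\cite{Bartlett}. The network is a chain of links. For odd potentials the links act in parallel. For even potentials each link acts on the resistance by a M\"obius map, and the chain is started at a fixed point of this map.

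\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85,p/.style={circle,fill,inner sep=1.3pt}]
\node[p,label=left:{$x_{i-1}$}] (x) at (0,0) {};
\node[p,label=right:{$x_i$}] (y) at (7,0) {};
\node[p,label=above right:{$v_i^+$}] (vp) at (3.5,1.7) {};
\node[p,label=below right:{$v_i^-$}] (vm) at (3.5,-1.7) {};
\node[p,label=above:{$a$}] (a) at (3.5,2.7) {};
\node[p,label=below:{$b$}] (b) at (3.5,-2.7) {};
\node[p] (up) at (2.2,0.45) {};
\node[p] (um) at (2.2,-0.45) {};
\node[p] (wp) at (4.8,0.45) {};
\node[p] (wm) at (4.8,-0.45) {};
\draw (x)--(vp)--(y)--(vm)--(x) (a)--(vp) (b)--(vm);
\draw (x)--(up)--(um)--(x) (up)--(vp) (um)--(vm);
\draw (y)--(wp)--(wm)--(y) (wp)--(vp) (wm)--(vm);
\draw[dashed] (vp)--(vm);
\end{tikzpicture}
\caption{The $i$-th link of the chain, $1<i<L$, with its two pairs of auxiliary vertices. The dashed edge is the optional rung.}
\label{fig:link}
\end{figure}

\begin{lemma}
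\label{lem:chain}
For all integers $j,k\ge0$ there is a tripole with
\[
r_{ab}=\frac{14}{15}+\frac{7j}{18}+\frac{11k}{26},\qquad r_{bc}=r_{ca}=\frac35.
\]
\end{lemma}

\begin{proof}
Let $L=j+k+2$. Place vertices $x_0,\dots,x_L$ on a horizontal axis and put $c=x_L$. Place $a$ above the axis and $b$ below it, and join both of them to $x_0$. Then add the following vertices and edges; see Figure~\ref{fig:link}.
\begin{itemize}
\item For $1\le i\le L$, add two vertices $v_i^\pm$, each adjacent to $x_{i-1}$ and $x_i$, and the edges $av_i^+$, $bv_i^-$.
\item For $1\le i\le L$ and each $x\in\{x_{i-1},x_i\}\smallsetminus\{x_0,x_L\}$, add a new \emph{auxiliary pair} $u^\pm$ with the five edges $u^+u^-$, $u^\pm x$, $u^\pm v_i^\pm$.
\item For exactly $k$ of the indices $1<i<L$, add the \emph{rung} $v_i^+v_i^-$.
\end{itemize}
The auxiliary pairs and the rung of the $i$-th link are drawn inside the quadrilateral $x_{i-1}v_i^+x_iv_i^-$. We obtain a plane graph, symmetric about the axis, with $a,b,c$ on the outer face.

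Let $\gamma_i$ be the path $x_iv_{i+1}^+x_{i+1}\cdots x_L$. A fan from $x_0$ consists of $x_0a$, $x_0b$ and $\gamma_0$. For $0<i<L$, a fan from $x_i$ consists of $x_iv_i^+a$, $x_iv_i^-b$ and $\gamma_i$. A fan from $v_i^+$ consists of $v_i^+a$, $v_i^+x_{i-1}v_i^-b$ and $v_i^+\gamma_i$, and the case of $v_i^-$ is symmetric. Each auxiliary vertex has a fan to $x,v_i^+,v_i^-$. By transitivity, the graph is a tripole. By symmetry, $r_{bc}=r_{ca}$.

\smallskip
\emph{Even potentials.} Let $h(a)=h(b)=0$ and $h(c)=1$. Edges that cross the axis carry no current, so $r_{ca}$ is the effective conductance between $c$ and $a$ in the upper half of the graph, with the vertices on the axis included. In this half, an edge $xv_i^+$ together with its auxiliary vertex has resistance $\frac23$.

Let $R_i$ be the resistance between $v_i^+$ and $a$ in the network formed by the edge $v_i^+a$ and the part of the upper half to the left of it. The path $v_1^+x_0a$ has resistance $2$, so $R_1=(1+\frac12)^{-1}=\frac23$. For $1\le i<L$ we have
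\[
R_{i+1}=\Big(1+\frac1{R_i+\frac43}\Big)^{-1},
\]
and $\frac23$ is a fixed point of this recursion. Thus $R_L=\frac23$. Adding the last edge $v_L^+c$ gives the resistance $\frac53$, and so $r_{ca}=\frac35$.

\smallskip
\emph{Odd potentials.} Let $h(a)=1$, $h(b)=-1$ and $h(c)=0$. The total current leaving $a$ equals $2r_{ab}+r_{ca}$. The function $h$ vanishes on the axis, and harmonicity at an auxiliary vertex gives $h(u^+)=\frac14h(v_i^+)$. Hence the current leaving $v_i^+$ through the edges other than $v_i^+a$ equals $g_ih(v_i^+)$, where
\[
g_i=2+\tfrac34\cdot\#\{\text{auxiliary pairs in link }i\}+2\cdot\#\{\text{rungs in link }i\}.
\]
The current through $av_i^+$ is therefore $g_i/(1+g_i)$. We have $g_1=g_L=\frac{11}4$. For the other links, $g_i=\frac72$ without a rung and $g_i=\frac{11}2$ with a rung. The edge $ax_0$ carries the current $1$. Summing up,
\[
2r_{ab}+\frac35=1+2\cdot\frac{11}{15}+\frac{7j}{9}+\frac{11k}{13},
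\]
which is the claimed formula.
\end{proof}

\begin{cor}
\label{cor:integers}
Every triple of integers that are all at least $66$ is the response of a tripole whose terminals have degree at least two.
\end{cor}

\begin{proof}
Glue three tripoles from Lemma~\ref{lem:chain}, placing the terminal $c$ of each of them at~$o$. Then $w_a=w_b=w_c=\frac65$, and~\eqref{eq:gluing} shows that the three entries of the response can be chosen independently among the numbers
\[
\frac{14}{15}+\frac{7j}{18}+\frac{11k}{26}+\frac25=\frac43+\frac{7j}{18}+\frac{11k}{26}.
\]
For $j=12+18j'$ and $k=26k'$ this equals $6+7j'+11k'$. It remains to note that every integer not less than $60$ has the form $7j'+11k'$ with $j',k'\ge0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tripoles}}
Given $r\in\QQ_{>0}^3$, choose an integer $K\ge22$ such that $Kr\in\ZZ^3$, and let $\lambda=(45K)^{-1}$. Corollary~\ref{cor:integers} applies to the triples $3K(1,3,3)$ and $5K(1,1,4)$. By Lemma~\ref{lem:duality}, there are tripoles with responses
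\[
\lambda(1,3,3)\qquad\text{and}\qquad\lambda(1,1,4).
\]

We claim that $\lambda(t,3,3)$ is a response for every integer $t\ge1$. Suppose that it is the response of $P$, with $P_{ab}=\lambda t$. Let $Q$ and $R$ have response $\lambda(1,1,4)$, with $Q_{co}=R_{co}=4\lambda$. Then $(w_a,w_b,w_c)=\lambda(4,4,8)$, and by~\eqref{eq:gluing} the response of $[P,Q,R]$ is
\[
\lambda\big(t+\tfrac{16}{16},\ 1+\tfrac{32}{16},\ 1+\tfrac{32}{16}\big)=\lambda(t+1,3,3).
\]
The claim follows by induction.

Finally, glue three tripoles with responses $\lambda(t_i,3,3)$, $i=1,2,3$, so that all the entries $3\lambda$ correspond to pairs of terminals containing $o$. Then $w_a=w_b=w_c=6\lambda$, and we obtain a robust tripole with response $\lambda(t_1+2,t_2+2,t_3+2)$. Taking $t_i=45Kr_i-2$ completes the proof.\qed

\section{From rational conductances to unit ones}
\label{sec:substitution}

\subsection{Substitution of tripoles}
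Let $\Gamma$ be a disk map with positive rational conductances $c_e$ on all edges. Denote by $k_e\in\{0,1,2\}$ the number of inner triangular faces incident to $e$. We say that $(\Gamma,c)$ is \emph{admissible} if each edge with $k_e=0$ is an inner edge and has $c_e=1$.

Given an admissible pair, draw in each inner triangular face a robust tripole whose response assigns the value $c_e/k_e$ to each side $e$. This is possible by Theorem~\ref{thm:tripoles}. Then erase all inner edges of $\Gamma$ with $k_e\ge1$. We denote the resulting graph by $\wtd\Gamma$. Its vertices that come from $\Gamma$ are called \emph{old}, and the other ones \emph{new}.

\begin{prop}
\label{prop:substitution}
(i) The graph $\wtd\Gamma$ is a disk map with the same boundary cycle as~$\Gamma$.\\[2pt]
(ii) For every function $h$ on old vertices,
\[
\min\sum_{uv\ \mathrm{inner\ edge\ of}\ \wtd\Gamma}(\wtd h(u)-\wtd h(v))^2\ =\sum_{uv\ \mathrm{edge\ of}\ \Gamma}c_{uv}(h(u)-h(v))^2,
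\]
where the minimum is over the extensions $\wtd h$ of $h$ to new vertices. In particular, harmonic functions on $\wtd\Gamma$ restrict to $c$-harmonic functions on~$\Gamma$.
\end{prop}

\begin{proof}
The identity in~(ii) follows from the definition of the response, applied in each triangle. The last assertion holds because harmonic functions are the minimizers of the energy with given boundary values.

To prove~(i), remove a set $S$ of at most two vertices from $\wtd\Gamma$. Every remaining new vertex is connected to a remaining old one, since it has a fan to the terminals of its tripole. So it is enough to connect the remaining old vertices. Call an edge of $\Gamma-S$ \emph{lost} if its ends lie in different components of $\wtd\Gamma-S$. A lost edge must be a side of a triangle containing a tripole. This tripole must have an inner vertex in $S$, since otherwise any two of its terminals are joined through inner vertices. By robustness, it must also contain a second vertex of $S$. Thus, either no edge is lost and we are done because $\Gamma-S$ is connected, or one of the following two cases occurs.

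If $S$ consists of an inner vertex and a terminal of one tripole, then at most one edge is lost. The graph $\Gamma-S$ is 2-connected, so it stays connected without this edge.

If $S$ consists of two inner vertices of one tripole, then only the three sides of its triangle can be lost. An edge cut of $\Gamma$ has at least three edges and meets each cycle in an even number of edges. Hence no edge cut is contained in a triangle, and $\Gamma$ stays connected without these three sides.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:drawings}}
Clearly, (a) implies~(b), and (b) implies~(c) by the Maxwell--Cremona correspondence. Assume~(c). If the subdivision has no inner vertices, then $D\subset\partial T$ and there is nothing to prove.

Otherwise, make a small generic perturbation of the values of the function at the vertices of its subdivision, and take the lower convex hull. The new subdivision is a triangulation that has the same vertices and refines the old one, so it still contains~$D$. The triangles being non-degenerate and the function being strictly convex across each inner edge are open conditions on the positions of the inner vertices and on the values of the function. We can therefore make all these values rational, as well as the positions of the inner vertices that do not belong to~$D$.

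Denote the resulting triangulation by $\Gamma$. It is simple and has at least four vertices, so it is 3-connected. Formula~\eqref{eq:MC} gives positive rational conductances on its inner edges for which the positions of vertices are $c$-harmonic. Multiplying them by a large integer, we can assume that $c_e>1$. Put $c_e=2$ on the three boundary edges.

Now apply Proposition~\ref{prop:substitution} to the admissible pair $(\Gamma,c-1)$ and put all the erased edges back. We get a disk map that contains $\Gamma$, and its harmonic functions restrict to $c$-harmonic functions on $\Gamma$. By the uniqueness of the $c$-harmonic extension, its unweighted Tutte embedding with boundary $T$ places the old vertices at their given positions. This proves~(a).\qed

\subsection{Networks with more terminals}
This subsection is not used in the rest of the paper. A \emph{circular planar network} is a graph in a disc, possibly with loops and multiple edges, with positive conductances and with $k$ terminals on the boundary circle. Its \emph{response matrix} is the matrix of the minimal energy, viewed as a quadratic form in the values at the terminals. The network is \emph{well-connected} if any two sets of $s$ terminals lying on disjoint arcs are joined by $s$ disjoint paths that pass through no other terminals.

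We recall two facts from~\cite{CGV,CIM}. First, every connected circular planar network can be reduced to a so-called critical one by star--triangle moves, series and parallel reductions, and deletions of loops and of pendant edges ending at non-terminal vertices. These moves preserve the response matrix and well-connectedness. Second, on a critical well-connected graph with $k$ terminals, the response matrix of any well-connected network with $k$ terminals is realized by unique positive conductances. These are computed from the matrix by arithmetic operations.

\begin{cor}
\label{cor:k-terminals}
Let $\Lambda$ be the response matrix of a well-connected circular planar network with $k\ge3$ terminals. If $\Lambda$ has rational entries, then there is a disk map with $k$ boundary vertices whose inner edges, with unit conductances, have the response matrix~$\Lambda$.
\end{cor}

\begin{proof}
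Join $k$ concentric $k$-cycles by $k$ radial paths, add a diagonal in each quadrilateral, and join a central vertex to the innermost cycle. This gives a triangulated disk map $\Gamma$. It is well-connected, because nested pairs of terminals can be joined along different cycles. Reduce $\Gamma$ to a critical graph and realize $\Lambda$ on the latter. The conductances obtained are rational. Each move can be reversed within positive rational conductances, so $\Lambda$ is realized by such conductances on $\Gamma$ as well. Now apply Proposition~\ref{prop:substitution}.
\end{proof}

\section{Locked edges: proof of Theorem~\ref{thm:locked}}
\label{sec:locked}

\subsection{The lower bound}
Consider a disk map with $V$ vertices, $E$ edges and $F$ faces, including the outer one, that has a locked family of size $m$. Take an unweighted Tutte embedding of this map. Both coordinates are harmonic, so all locked edges are drawn as the same non-zero vector. Rotate the picture to make this vector horizontal.

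No vertex is the tail of two locked edges, or the head of two locked edges. Hence the locked edges form some number $p$ of disjoint horizontal paths, and
\[
V\ge m+p.
\]

The inner faces and the boundary polygon are strictly convex. Thus each face, including the outer one, lies directly above at most one locked edge and directly below at most one. Link two locked edges if they are the bottom and the top sides of an inner face. This splits the family into some number $q$ of chains, along which the height strictly increases. The $m$ faces lying above locked edges are distinct. The $q$ faces lying below the lowest edges of the chains are also distinct. Only the outer face can appear in both lists. Therefore
\[
F\ge m+q-1.
\]

A path and a chain have at most one common edge, so $m\le pq$. Euler's formula now gives
\[
E=V+F-2\ \ge\ 2m+p+q-3\ \ge\ 2m+2\sqrt m-3.
\]

\subsection{A square grid inside a triangle}
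The square grid with unit conductances corresponds to the potential that interpolates $\frac12|w|^2$ on $\ZZ^2$. We keep this potential on a large square and sample $\frac12|w|^2$ on coarser and coarser lattices outside it. Modifying a Tutte embedding outside a region by resampling its potential is a device also used in~\cite[Section~4.5]{BCLR}, and graded meshes of the kind needed here are standard in mesh generation~\cite{BEG}.

Suppose that a face is inscribed in a circle with center $z$. On its vertices, $\frac12|w|^2$ coincides with an affine function with gradient $z$. So, if all faces of a subdivision are inscribed, then $\frac12|w|^2$ has a piecewise affine interpolation $\Phi$, and~\eqref{eq:MC} becomes the classical cotangent formula~\cite{Duffin}
\begin{equation}
\label{eq:cot}
c_e=\tfrac12\cot\alpha_e+\tfrac12\cot\beta_e.
\end{equation}
Here $\alpha_e$ and $\beta_e$ are the angles under which $e$ is seen from the remaining vertices of the two incident faces. We call the two terms the \emph{contributions} of these faces to $e$. They are invariant under similarities.

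\begin{prop}
\label{prop:grid}
There is a finite set $\mathcal C\subset\QQ_{>0}$ with the following property. For every integer $\ell\ge2$ there is an admissible pair $(\Gamma_\ell,c)$ with three boundary vertices and with conductances in $\mathcal C$, and a Tutte embedding of it, such that
\begin{enumerate}[label=(\roman*)]
\item all unit squares of $\ZZ^2$ contained in $[-2\ell,2\ell]^2$ are faces;
\item there are at most $C\ell$ other faces, each of them a square or a triangle.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: graded layers.} Put $\rho_0=\ell$ and $\rho_{j+1}=\lfloor\rho_j/2\rfloor+1$. Then
\[
0\le\rho_{j+1}-2\le\tfrac12(\rho_j-2).
\]
Hence there is a first index $J$ with $\rho_J=2$, and $\rho_0+\dots+\rho_J\le C\ell$. Define
\[
Q_j=2^{j+1}[-\rho_j,\rho_j]^2,\qquad 0\le j\le J.
\]
Tile $Q_0$ by unit squares. For $j<J$, tile the annulus between $Q_j$ and $Q_{j+1}$ by squares of the lattice $2^{j+1}\ZZ^2$. This annulus is $2\rho_{j+1}-\rho_j\in\{1,2\}$ squares thick, so it contains at most $C\rho_j$ squares.

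If a square of this annulus has a side on $\partial Q_j$, then it has only one such side, and the midpoint of this side is a vertex of the previous layer. Join this midpoint to the two opposite corners of the square. Up to a similarity, the three resulting triangles are
\[
\{(0,0),(1,0),(0,2)\},\qquad\{(1,0),(2,2),(0,2)\},\qquad\{(1,0),(2,0),(2,2)\}.
\]
We obtain an edge-to-edge subdivision of $Q_J=2^J[-4,4]^2$ into squares and triangles.

A square contributes $\frac12$ to each of its sides. Each of the two right triangles contributes $1$ to its short leg, $\frac14$ to its long leg and $0$ to its hypotenuse. The middle triangle contributes $\frac14$ to each of these two hypotenuses and $\frac38$ to its third side. Thus every edge, including those on $\partial Q_J$, receives a positive total contribution from the faces inside $Q_J$.

\smallskip
\emph{Step 2: the outer triangle.} The vertices on $\partial Q_J$ form the set $2^JB$, where $B=\ZZ^2\cap\partial[-4,4]^2$. Fix, independently of $\ell$, a triangle that contains $[-5,5]^2$ and has rational corners $A_1,A_2,A_3$ in general position. By this we mean that no circle passes through four points of $B\cup\{A_1,A_2,A_3\}$ unless all four belong to $B$.

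Consider the Delaunay subdivision of this finite set, that is, the subdivision of the lower convex hull of the values of $\frac12|w|^2$. Its faces are inscribed, and the quantity~\eqref{eq:cot} is positive on its inner edges. For each unit segment joining two consecutive points of $B$, the closed disc with this segment as a diameter contains no other point of the set. Hence the segment is an edge of the subdivision, and it is seen from each of the other points under an angle smaller than $\pi/2$. In particular, each face lies either inside or outside $[-4,4]^2$. An outside face has some $A_i$ as a vertex, so it is a triangle.

Scale the outside triangles by $2^J$ and attach them to the subdivision from Step~1. They contribute positively to the edges on $\partial Q_J$. Let $\Gamma_\ell$ be the resulting graph. Define $c$ by~\eqref{eq:cot} on its inner edges, and put $c=1$ on its three boundary edges.

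\smallskip
\emph{Step 3: verification.} We have seen that all conductances are positive. They are rational and belong to a finite set independent of $\ell$, because the faces have rational vertices and belong to finitely many similarity classes. By the Maxwell--Cremona correspondence, the positions of vertices are $c$-harmonic, and the interpolation $\Phi$ is convex with subdivision $\Gamma_\ell$. The convex hull of the graph of $\Phi$ is a 3-polytope with edge graph $\Gamma_\ell$, so $\Gamma_\ell$ is 3-connected. Each boundary edge lies on an inner triangle. An edge with $k_e=0$ lies between two squares and has $c_e=\frac12+\frac12=1$. Therefore $(\Gamma_\ell,c)$ is admissible. Properties~(i) and~(ii) hold by construction.
\end{proof}

\subsection{The upper bound}
The following statement is slightly stronger than the upper bound in Theorem~\ref{thm:locked}, and we will need it in this form in Section~\ref{sec:random}.

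\begin{prop}
\label{prop:two-families}
For every $m\ge1$ there is a disk map $D_m$ with three boundary vertices and at most $2m+C\sqrt m$ edges that has two locked families of $m$ inner edges each. Every non-constant harmonic function on $D_m$ has a non-zero increment along at least one of these two families.
\end{prop}

\begin{proof}
Let $\ell\ge2$ be the least integer such that $m':=4\ell(4\ell-1)\ge m$. Then $\ell\le C\sqrt m$ and $m'\le m+C\sqrt m$. Let $D_m=\wtd\Gamma_\ell$ be the disk map given by Propositions~\ref{prop:grid} and~\ref{prop:substitution}. The responses needed in the substitution belong to a finite set independent of $\ell$, so the tripoles can be taken from a fixed finite list.

There are $m'$ horizontal and $m'$ vertical unit edges in $[-2\ell,2\ell]^2$ that do not lie on its boundary. They are not incident to triangles and therefore survive in $D_m$. The graph $\Gamma_\ell$ has at most $C\ell$ other edges and at most $C\ell$ triangles. Hence $D_m$ has at most $2m'+C\ell\le2m+C\sqrt m$ edges.

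Let $h$ be harmonic on $D_m$. Its restriction to $\Gamma_\ell$ is $c$-harmonic. Affine functions of the position $(x,y)$ are also $c$-harmonic, and one of them agrees with $h$ at the three boundary vertices. Consequently,
\[
h=\alpha x+\beta y+\gamma\quad\text{on old vertices}.
\]
The increment of $h$ equals $\alpha$ along each horizontal unit edge oriented to the right, and $\beta$ along each vertical unit edge oriented upwards. So any $m$ edges of the first kind form a locked family, and so do any $m$ edges of the second kind. If $\alpha=\beta=0$, then $h$ is constant on the boundary and hence everywhere.
\end{proof}

This completes the proof of Theorem~\ref{thm:locked}.

\section{Random squared rectangles: proof of Theorem~\ref{thm:random}}
\label{sec:random}

Fix $m\ge1$, and let $k\le2m+C\sqrt m$ be the number of edges of the map $D_m$ from Proposition~\ref{prop:two-families}. By a \emph{copy} of $D_m$ in a rooted planar map $M$ we mean a closed disc bounded by a $3$-cycle of $M$ such that the root edge is not contained in this disc and the part of $M$ in the disc is isomorphic to $D_m$ as a disk map.

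\begin{lemma}
\label{lem:copy}
If a rooted 3-connected planar map $M$ contains a copy of $D_m$, then $\mu(M)\ge m$.
\end{lemma}

\begin{proof}
Let $ab$ be the root edge and let $h$ be the potential that defines the squared rectangle. Neither $a$ nor $b$ is an inner vertex of the copy, so $h$ restricts to a harmonic function on $D_m$. By Proposition~\ref{prop:two-families}, it is enough to check that this restriction is not constant.

Choose a third vertex $c$ on a face incident to $ab$. Facial cycles of $M$ have no chords. So, after adding the edges $ac$ and $bc$ inside this face if they are missing, we obtain a disk map with boundary $abc$. Let $g$ be its harmonic function with $g(a)=g(b)=0$ and $g(c)=1$. The function $h$ is also harmonic on this disk map, and $h+ig$ sends $a,b,c$ to three non-collinear points. By Tutte's theorem, $h+ig$ is a straight-line embedding. In particular, the vertices of a $3$-cycle are not collinear, so $h$ is not constant on the boundary of the copy.
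\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Let $N_n$ be the number of rooted 3-connected planar maps with $n$ edges, and let $N_n^0$ be the number of those that contain no copy of $D_m$. We have $N_n>0$ for $n\ge8$, and $N_n\sim\kappa\,n^{-5/2}4^n$ for a constant $\kappa>0$; see~\cite{Tutte-census,RW}. Therefore
\begin{equation}
\label{eq:ratio}
N_{n+s}\le C\,4^sN_n\qquad\text{for all }n\ge8,\ s\ge0.
\end{equation}

Take a map $M$ counted by $N_n^0$ and one of its $2n$ oriented edges $e$. Let $y_1,y_2,y_3$ be three consecutive vertices of the face to the left of $e$, starting with $e=y_1y_2$. Draw $D_m$ inside this face and join its three boundary vertices to $y_1,y_2,y_3$ by three disjoint edges. The resulting rooted map $M'$ has $n+k+3$ edges. It is 3-connected: after the removal of two vertices, both $M$ and $D_m$ stay connected, and one of the three joining edges survives.

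We claim that the inserted copy $D$ is the only copy of $D_m$ in $M'$. Let $D'$ be any copy. A cycle that uses a joining edge uses two of them, and so has length at least four. Hence the $3$-cycle $\partial D'$ lies either in $D$ or in $M$. In the first case $D'\subset D$, because $D'$ does not contain the root edge. Since both have $k$ edges, $D'=D$. In the second case $D'$ either contains $D$ and has more than $k$ edges, or is a copy of $D_m$ in $M$. Both options are impossible, which proves the claim.

Thus $M'$ determines $M$, the face in which the insertion was made, and the set $\{y_1,y_2,y_3\}$. This leaves at most three possibilities for $e$, so
\[
2nN_n^0\le3N_{n+k+3}.
\]
Together with Lemma~\ref{lem:copy} and~\eqref{eq:ratio}, this gives
\[
\PP[\,\mu(M_n)<m\,]\ \le\ N_n^0/N_n\ \le\ Cn^{-1}4^{k}\ \le\ Cn^{-1}4^{\,2m+C\sqrt m}.
\]
For $m=\lceil\log_{16}n-C'\sqrt{\log n}\,\rceil$ with a large enough constant $C'$, the right-hand side tends to zero as $n\to\infty$.
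\end{proof}

\begin{thebibliography}{BCLR25}

\bibitem[AL16]{AL}
L.~Addario-Berry and N.~Leavitt.
\emph{Random infinite squarings of rectangles}.
Ann. Inst. Henri Poincar\'e Probab. Stat. 52 (2016), 596--613.

\bibitem[Bar27]{Bartlett}
A.~C.~Bartlett.
\emph{An extension of a property of artificial lines}.
Philos. Mag. (7) 4 (1927), 902--907.

\bibitem[BCLR25]{BCLR}
M.~Basok, D.~Chelkak, B.~Laslier and M.~Russkikh.
\emph{Harmonic functions on Tutte embeddings and linearized Monge--Amp\`ere equation}.
Preprint, arXiv:2511.06587.

\bibitem[BEG94]{BEG}
M.~Bern, D.~Eppstein and J.~Gilbert.
\emph{Provably good mesh generation}.
J. Comput. System Sci. 48 (1994), 384--409.

\bibitem[BSST40]{BSST}
R.~L.~Brooks, C.~A.~B.~Smith, A.~H.~Stone and W.~T.~Tutte.
\emph{The dissection of rectangles into squares}.
Duke Math. J. 7 (1940), 312--340.

\bibitem[CGV96]{CGV}
Y.~Colin de Verdi\`ere, I.~Gitler and D.~Vertigan.
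\emph{R\'eseaux \'electriques planaires II}.
Comment. Math. Helv. 71 (1996), 144--167.

\bibitem[CIM98]{CIM}
E.~B.~Curtis, D.~Ingerman and J.~A.~Morrow.
\emph{Circular planar graphs and resistor networks}.
Linear Algebra Appl. 283 (1998), 115--150.

\bibitem[Duf59]{Duffin}
R.~J.~Duffin.
\emph{Distributed and lumped networks}.
J. Math. Mech. 8 (1959), 793--826.

\bibitem[Ken96]{Kenyon}
R.~Kenyon.
\emph{Tiling a rectangle with the fewest squares}.
J. Combin. Theory Ser. A 76 (1996), 272--291.

\bibitem[Max64]{Maxwell}
J.~C.~Maxwell.
\emph{On reciprocal figures and diagrams of forces}.
Philos. Mag. (4) 27 (1864), 250--261.

\bibitem[RG96]{RG}
J.~Richter-Gebert.
\emph{Realization Spaces of Polytopes}.
Lecture Notes in Mathematics 1643, Springer, 1996.

\bibitem[RW82]{RW}
L.~B.~Richmond and N.~C.~Wormald.
\emph{The asymptotic number of convex polyhedra}.
Trans. Amer. Math. Soc. 273 (1982), 721--735.

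\bibitem[SPR26]{SPR}
\emph{On the asymptotic enumeration of simple perfect squared rectangles}.
Preprint, arXiv:2612.40591.

\bibitem[Tut63a]{Tutte-census}
W.~T.~Tutte.
\emph{A census of planar maps}.
Canad. J. Math. 15 (1963), 249--271.

\bibitem[Tut63b]{Tutte-draw}
W.~T.~Tutte.
\emph{How to draw a graph}.
Proc. London Math. Soc. (3) 13 (1963), 743--767.

\end{thebibliography}

\end{document}
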